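\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ims}{\operatorname{Im}s}

\begin{document}

\title{Exact entanglement negativity after a local quantum quench\\ in the free boson conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the logarithmic negativity after two half-lines of a massless free boson are joined. Earlier conformal field theory (CFT) treatments of this quench dropped an unknown function of the cross ratios. Without using replicas, we obtain an exact formula for any number of intervals and for all times, in terms of one determinant of hypergeometric integrals. When each of two intervals contains a front and the regulator is small, it reduces to the formula of Wen, Chang and Ryu plus a double logarithm and an explicit integral of an Appell function. For adjacent intervals of length $l$, the new terms cancel the predicted linear dependence on $t/l$, and the first finite-size correction is $-\frac{3}{16}(t/l)^2$. This is in line with published harmonic chain data that the earlier formula did not reproduce. For distant intervals, the long-range entanglement survives with a lower peak, which we determine including its constant term.
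\end{abstract}
\maketitle

\section{Introduction}

\subsection{Introduction}

When two regions $A_1$ and $A_2$ are jointly in a mixed state, their entanglement can be measured by the logarithmic negativity \cite{VW,Plenio},
\begin{equation}
\E=\ln\operatorname{Tr}\big|\rho_{A_1\cup A_2}^{T_2}\big| ,
\end{equation}
where $T_2$ transposes the degrees of freedom of $A_2$. In a CFT one usually obtains $\E$ from a correlator of twist fields, by continuing an even number $n$ of replicas to $n=1$ \cite{CCT}.

Wen, Chang and Ryu (WCR) \cite{WCR} applied this method to the local quench in which two half-lines in their ground states are joined. For two intervals they found
\begin{equation}\label{E0}
\E_0=-\frac c8\ln\frac{\eta_{14}\eta_{23}}{\eta_{13}\eta_{24}},
\end{equation}
where the $\eta_{jk}$ are time-dependent cross ratios of the endpoints. To arrive at Eq.~(\ref{E0}) they omitted a model-dependent factor $\mathcal F(\{\eta_{jk}\})$. The omission has visible consequences. For adjacent intervals of length $l$ in a harmonic chain, Eisler and Zimbor\'as \cite{EZ} fitted their data with $0.15\ln(l-t)+0.13\ln(l+t)$, whereas Eq.~(\ref{E0}) gives the coefficients $+1/4$ and $-1/4$. WCR attributed the mismatch to $\mathcal F$ and left its calculation open.

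Related work has treated finite temperature \cite{HD}, charge-resolved moments \cite{FG}, fermion chains with a defect \cite{GE}, and the contrast between Eq.~(\ref{E0}) and holographic theories \cite{KKR}. To our knowledge, the missing factor at $n=1$ has not been found for the boson. Exact negativities have recently been obtained for the chiral current \cite{AHRT}, the massless scalar \cite{PHJ}, and the Dirac fermion and self-dual boson \cite{Dirac}. These results concern two intervals in the vacuum. For more intervals of a boson we know only of integer moments \cite{Rockwood}. The quench requires more, since its two intervals unfold into four chiral intervals that are coupled by the zero mode.

In this paper we solve the quench for the noncompact free boson ($c=1$), with Dirichlet conditions on the initial half-lines. This is the field theory of the harmonic chains in Refs.~\cite{WCR,EZ}. Equation~(\ref{main}) gives $\E$ for any number of intervals, at any time and any value of the regulator. Equation~(\ref{window}) gives the missing terms of Eq.~(\ref{E0}) in closed form, throughout the time window in which the fronts entangle two intervals.

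We turn the Gaussian eigenvalue problem into a boundary value problem in the complex plane. This idea is due to Arias, Casini, Huerta and Pontello \cite{ACHP}, and it was adapted to the partial transpose in Ref.~\cite{PHJ}. We then sum over the eigenvalues with Jensen's formula. A related description of Gaussian negativity through the zeros of a characteristic polynomial appears in Ref.~\cite{MG}.

Parts B and C of this section fix the definitions. Section II derives the exact formula and applies it to adjacent and disjoint intervals. Section III compares the results with published lattice data and with a replica calculation, and Section IV concludes. The estimates are proved in the Appendix.

\subsection{Entanglement negativity for a free boson}

Consider finitely many oscillators in a Gaussian state. Let $\mu$ be the symmetrized covariance of the linear observables, and let $\omega=\omega_1\oplus\omega_2$ be their commutator. We regard both as Hermitian forms, normalized so that a pure mode has symplectic eigenvalue one. Partial transposition amounts to replacing $\omega$ by $\tilde\omega=\omega_1\oplus(-\omega_2)$, and \cite{VW,AEPW}
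\begin{equation}\label{sum}
\E=-\sum_{0<\nu<1}\ln\nu ,
\end{equation}
where $\nu$ runs over the eigenvalues of the problem
\begin{equation}\label{eig}
\mu(g,f)=\nu\,\tilde\omega(g,f)\qquad\text{for all }g .
\end{equation}
The eigenvalues come in pairs $\pm\nu$, by complex conjugation.

For the field, we define $\E$ as the supremum of Eq.~(\ref{sum}) over all finite sets of canonical modes supported in $A_1$ and $A_2$. As in a harmonic chain, the observables include the field $\phi$ itself and not only its derivatives.

\subsection{CFT approach to a local quench}

Following Refs.~\cite{CC,WCR}, the quench is defined by a path integral on the plane $x+i\tau$, slit along $x=0$, $|\tau|>\epsilon$. The function $w(z)=z/\epsilon+\sqrt{1+z^2/\epsilon^2}$ maps the slit plane to a half plane. We continue the Dirichlet Green function of the half plane to $\tau=it$ and write
\begin{equation}
u(x)=w(x-t)>0,\qquad v(x)=-w(x+t)<0 .
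\end{equation}
This gives
\begin{equation}
\langle\phi(x,t)\phi(x',t)\rangle=-\frac1{4\pi}\ln\frac{(u-u')(v-v')}{(u-v')(v-u')} .
\end{equation}
Thus $\phi=\chi(u)-\chi(v)$, where $\chi(z)$ is a single chiral boson in its vacuum.

Let $A_1\cup A_2$ consist of $m$ intervals $[e_{2j-1},e_{2j}]$, with $e_1<\dots<e_{2m}$. We set $\sigma_j=+1$ if the $j$th interval belongs to $A_1$, and $\sigma_j=-1$ otherwise. The images $u_k=u(e_k)$ and $v_k=v(e_k)$ are ordered as
\[
v_{2m}<\dots<v_1<0<u_1<\dots<u_{2m}.
\]
The $j$th interval has the image $I_j=[v_{2j},v_{2j-1}]\cup[u_{2j-1},u_{2j}]$. We call the components of the rest of the real line gaps.

A linear observable $\int(h_1\partial_t\phi+h_2\phi)\,dx$ equals $\int f\chi'\,dz$, with
\begin{equation}
f(u(x))=\int_x^\infty h_2-h_1(x),\qquad f(v(x))=\int_x^\infty h_2+h_1(x).
\end{equation}
If $h_1$ and $h_2$ are supported in the intervals, $f$ is constant on each gap. The two gaps that come from the same part of the $x$ axis carry the same constant, and the constants are otherwise free. In terms of $f$,
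\begin{equation}
\mu(g,f)=\int\bar g\,|\partial|f\,dz,\qquad
\tilde\omega(g,f)=-i\sum_j\sigma_j\int_{I_j}\bar g f'\,dz ,
\end{equation}
where $|\partial|$ multiplies Fourier modes by $|k|$. Points have zero capacity in the norm $\mu$. The completion of the space of observables is therefore
\begin{equation}
\K=\Big\{f \text{ modulo constants}:\ \mu(f,f)<\infty,\ \ \operatorname{supp}f'\subset\bigcup_jI_j,\ \ \int_{I_j}f'=0\text{ for all }j\Big\}.
\end{equation}
Appendix I shows that $\E$ is given by Eqs.~(\ref{sum}) and (\ref{eig}) on $\K$.

\section{Entanglement negativity after a local quench: Exact solution}

\subsection{Arbitrary intervals}

Put $\kappa_{2j-1}=\sigma_j$ and $\kappa_{2j}=-\sigma_j$. With principal branches, define
\begin{equation}\label{W}
W(z;s)=\prod_{k=1}^{2m}(z-u_k)^{-\frac12+i\kappa_ks}(z-v_k)^{-\frac12-i\kappa_ks},\qquad |\Ims|<\tfrac12 ,
\end{equation}
and
\begin{equation}\label{D}
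D(s)=\det_{1\le k,r\le 2m-1}\left[\int_{v_k}^{u_k}z^{r-1}W(z;s)\,dz\right].
\end{equation}
The paths lie in the upper half plane, so each entry is a hypergeometric integral of Lauricella type. We also need the averages
\begin{equation}
\M_\pm[F]=\int_{-\infty}^\infty\frac{\ln|F(y\pm i/4)|}{\cosh2\pi y}\,dy,\qquad \M\equiv\M_+ .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{For every $t$ and every $\epsilon>0$, the zeros of $D$ in the strip $|\Ims|<\frac12$ are real and nonzero. If $s_n$ are the positive zeros, counted with multiplicity, the eigenvalues in Eq.~(\ref{sum}) are $\nu_n=\tanh\pi s_n$. The negativity is}
\begin{equation}\label{main}
\E=\sum_n\ln\coth\pi s_n=\frac12\Big(\M_+[D]+\M_-[D]-\ln|D(0)|\Big).
\end{equation}

To derive this, set $\nu=\tanh\pi s$ and introduce the Cauchy transform
\[
S(z)=\frac1{2\pi i}\int\frac{f'(z')\,dz'}{z'-z}.
\]
Its boundary values satisfy $f'=S_+-S_-$ and $|\partial|f=-i(S_++S_-)$. The condition $\mu(f,f)<\infty$ says that $S$ is square integrable over the plane, and $\int f'=0$ gives $S=O(z^{-2})$.

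First take $g$ in Eq.~(\ref{eig}) to be supported inside one component of $I_j$. This gives $S_++S_-=\sigma_j\nu(S_+-S_-)$, or
\begin{equation}\label{jump}
S_+=-e^{2\pi\sigma_js}S_-\qquad\text{on }I_j .
\end{equation}
The function $W$ has the same jumps and is analytic across the gaps. Hence $S/W$ is analytic except possibly at the endpoints. The exponents in Eq.~(\ref{W}) have real parts in $(-1,0)$, so square integrability excludes singularities there. Since $W\sim z^{-2m}$, we conclude that
\begin{equation}
S=p(z)\,W(z;s),\qquad p\text{ a polynomial of degree at most }2m-2 .
\end{equation}
Conversely, every such $S$ defines an $f$ of finite norm that obeys Eq.~(\ref{jump}).

It remains to impose the conditions on the constants. Let $\Delta_k=\int_{v_k}^{u_k}S\,dz$, along a path in the upper half plane. By Eq.~(\ref{jump}),
\[
\int_{I_j}f'=(1+e^{-2\pi\sigma_js})(\Delta_{2j}-\Delta_{2j-1}),
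\]
and the prefactor does not vanish in the strip. So $f\in\K$ if and only if $\Delta_{2j}=\Delta_{2j-1}$ for all $j$. For general $g$, the part of Eq.~(\ref{eig}) that is left over is $\int_{\rm gaps}\bar g\,S\,dz=0$. The constants in $g$ are free, so this says that $\Delta_1=0$ and $\Delta_{2j+1}=\Delta_{2j}$. Together, the conditions state that all $\Delta_k$ vanish. One of them is redundant, because $\int f'=0$ holds automatically and reads
\begin{equation}\label{rel}
\sum_je^{-\pi\sigma_js}(\Delta_{2j}-\Delta_{2j-1})=0 .
\end{equation}
The eigenspace is therefore the kernel of the matrix in Eq.~(\ref{D}).

Since $\mu$ is positive and $\tilde\omega$ is Hermitian, $\nu$ must be real and nonzero, and then so must $s$. Appendix I shows that the order of each zero of $D$ equals the dimension of the kernel. This proves the first equality in Eq.~(\ref{main}).

For the second, note that $\nu=\tanh\pi s$ maps the strip $|\Ims|<\frac14$ onto the unit disk, with $|d\nu|/2\pi=dy/\cosh2\pi y$ on both edges. Jensen's formula thus reads
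\begin{equation}\label{jensen}
\M_+[F]+\M_-[F]-\ln|F(0)|=\sum_{\substack{F(s)=0\\ |\Ims|<1/4}}\ln|\coth\pi s| .
\end{equation}
Appendix I verifies that it applies to $D$, whose zeros $\pm s_n$ give $2\E$. This completes the derivation. It used only the ordering of the points $u_k$ and $v_k$.

Two consequences of Eq.~(\ref{jensen}) will be used below. Factors such as $e^{c+c's}$ and $\cosh\pi s$ drop out of Eq.~(\ref{main}). Also $\M[\cosh\pi s]=\M[\sinh\pi s]=0$, because these two functions have the same modulus on both edges.

\subsection{Two intervals containing the fronts}

We now take $A_1=[e_1,e_2]$ and $A_2=[e_3,e_4]$, at a time when the fronts $x=\mp t$ lie inside them:
\begin{equation}\label{cond}
e_1<-t<e_2<e_3<t<e_4 .
\end{equation}
As $\epsilon\to0$, the points $v_1,u_1,u_2,u_3$ are of order $\epsilon$, while $u_4,v_2,v_3,v_4$ are of order $1/\epsilon$. We call these the small and the large cluster. A tilde will refer to the reflected intervals, $\tilde e_k=-e_{5-k}$. Then $\tilde u_k=-1/v_{5-k}$ and $\tilde v_k=-1/u_{5-k}$, so the map $\tilde z=-1/z$ turns the large cluster into the small cluster of the reflected intervals.

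The geometry enters through
\begin{equation}
x_k=\frac{u_1-v_1}{u_k-v_1}\quad(k=2,3),\qquad e^{-\Lambda}=(u_3-u_2)(\tilde u_3-\tilde u_2),
\end{equation}
and through $\tilde x_2,\tilde x_3$. Up to relative errors $O(\epsilon^2)$,
\begin{equation}\label{xs}
1-x_k=\frac{(e_k-e_1)(e_1+t)}{(t-e_1)(e_1+e_k)},\qquad
e^{-\Lambda}=\frac{\epsilon^2(e_3-e_2)^2}{4(t^2-e_2^2)(t^2-e_3^2)} .
\end{equation}
The cross ratios of WCR are $\eta_{jk}=(u_j-u_k)(v_j-v_k)/[(u_j-v_k)(v_j-u_k)]$. To the same accuracy $\eta_{14}=1$, $\eta_{23}=e^{-\Lambda}$, $\eta_{13}=1-x_3$ and $\eta_{24}=1-\tilde x_3$. Their formula (\ref{E0}) thus becomes
\begin{equation}\label{E0b}
\E_0=\frac\Lambda8+\frac18\ln\big[(1-x_3)(1-\tilde x_3)\big].
\end{equation}

The correction involves the Appell function
\begin{align}
F(s)&=F_1\big(\tfrac12-is;\tfrac12+is,\tfrac12+is;1;x_2,x_3\big)\nonumber\\
&=\frac{\cosh\pi s}{\pi}\int_0^1\theta^{-\frac12-is}(1-\theta)^{-\frac12+is}\big[(1-x_2\theta)(1-x_3\theta)\big]^{-\frac12-is}d\theta , \label{F}
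\end{align}
through the real quantities
\begin{align}
\Phi(x_2,x_3)&=\M[F]-\tfrac12\ln F(0)-\tfrac18\ln(1-x_3),\\
\Lambda_*&=\Lambda+\ln16+i\frac{F'(0)}{F(0)}+i\frac{\tilde F'(0)}{\tilde F(0)}=\Lambda+O(1).
\end{align}

\medskip\noindent\textbf{Result 2.} \emph{Fix $t$, $e_1$ and $e_4$ as in Eq.~(\ref{cond}), and let $L=\ln(t/\epsilon)\to\infty$. Then}
\begin{equation}\label{window}
\E=\E_0-\frac12\ln\Lambda_*+C_0+\Phi(x_2,x_3)+\Phi(\tilde x_2,\tilde x_3)+O\big(e^{-\sqrt L}\big),
\end{equation}
\emph{where}
\begin{equation}
C_0=\tfrac14\ln\pi-\tfrac13\ln2-3\zeta'(-1)\approx0.551 .
\end{equation}
\emph{The error is uniform for $e_2,e_3$ in a compact subset of $(-t,t)$ with $(e_3-e_2)/t\ge(\epsilon/t)^N$, for any fixed $N$.}

\medskip
The terms after $\E_0$ are the contribution omitted in Ref.~\cite{WCR}. Double logarithms of this kind are known for nearly touching intervals in the vacuum \cite{CCT,AHRT}. Here one appears at any separation.

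To derive Eq.~(\ref{window}), we first write $D$ in terms of integrals over the gaps
\[
G_L=(v_1,u_1),\quad G_+=(u_2,u_3),\quad G_-=(v_3,v_2),\quad G_R=(u_4,\infty)\cup(-\infty,v_4).
\]
Equation~(\ref{rel}) gives $\Delta_4=\Delta_3-e^{-2\pi s}(\Delta_2-\Delta_1)$. The determinant with rows $\Delta_1$, $\Delta_3-\Delta_2$, $\Delta_4$ is therefore $(e^{-2\pi s}-1)D$. These three rows are integrals over $G_L$, $G_+\cup G_-$ and, with a minus sign, $G_R$.

Write $W=\prod_i(z-z_i)^{\gamma_i}$ and $\hat W=\prod_i|z-z_i|^{\gamma_i}$. Then $W=\hat W$ on $G_L$ and $G_R$, and $W=-\hat W$ on $G_\pm$. The Vandermonde identity gives the exact relation
\begin{equation}\label{J}
2e^{-\pi s}\sinh(\pi s)\,D=J_--J_+,\qquad
J_\pm=\int_{G_L}\!dy_1\int_{G_\pm}\!dy_2\int_{G_R}\!dy_3\prod_{a<b}|y_a-y_b|\prod_a\hat W(y_a).
\end{equation}

Each variable in $J_\pm$ stays within one cluster. Let
\[
\varpi(z;s)=|z-u_1|^{-\frac12+is}\,\big|(z-v_1)(z-u_2)(z-u_3)\big|^{-\frac12-is}
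\]
be the factor of $\hat W$ due to the small cluster, and set
\begin{equation}
P_1(s)=\int_{G_L}\varpi\,dz,\qquad P_2(s)=\int_{G_L}dz\int_{G_+}dz'\,(z'-z)\,\varpi(z)\varpi(z').
\end{equation}
Divide $\hat W$ by the constant $R(s)=\prod_{\rm large}|z_i|^{\gamma_i}$. Up to a factor $1+O(\epsilon^2(1+|s|))$, the measure $\hat W\,dz$ then equals $\varpi(z;s)\,dz$ in the small cluster and $\tilde z^2\tilde\varpi(\tilde z;-s)\,d\tilde z$ in the large one. The factors $\tilde z^2$ cancel against the Vandermonde product, and
\begin{equation}\label{fact}
J_+\simeq R^3P_2(s)\tilde P_1(-s),\qquad J_-\simeq R^3P_1(s)\tilde P_2(-s).
\end{equation}

Both $P_1$ and $P_2$ can be expressed through $F$. With $Q=(u_2-v_1)(u_3-v_1)$ and $b(s)=\Gamma(\frac12-is)^2/\Gamma(1-2is)$,
\begin{equation}\label{P}
P_1(s)=\frac{\pi}{\cosh\pi s}\,Q^{-\frac12-is}F(s),\qquad
P_2(s)=b(s)\big[(u_3-u_2)Q\big]^{-2is}P_1(-s).
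\end{equation}
The first identity is a change of variables. The second follows from a transformation of Dixon \cite{Dixon} and is proved in Appendix II.

The two terms in Eq.~(\ref{fact}) now have the common factor
\[
\mathcal N=R^3\Big(\frac\pi{\cosh\pi s}\Big)^2Q^{-\frac12-is}\tilde Q^{-\frac12+is}\Big(\frac{\tilde u_3-\tilde u_2}{u_3-u_2}\Big)^{is},
\]
which drops out of Eq.~(\ref{main}). We may therefore replace $D$ by
\begin{equation}\label{Z}
\hat D(s)=\frac{J_--J_+}{\mathcal N\sinh\pi s}\simeq\frac{Z(s)-Z(-s)}{\sinh\pi s},\qquad Z(s)=e^{-is\Lambda}\,b(-s)F(s)\tilde F(s).
\end{equation}
On the line $\Ims=\frac14$ the term $Z(s)$ dominates, and on $\Ims=-\frac14$ the term $Z(-s)$ does. Hence
\begin{equation}\label{MD}
\M_\pm[\hat D]\simeq\frac\Lambda8+\M[b(-s)]+\M[F]+\M[\tilde F].
\end{equation}
At the origin $b(0)=\pi$ and $b'(0)/b(0)=i\ln16$, so that
\begin{equation}\label{D0}
|\hat D(0)|\simeq2F(0)\tilde F(0)\Lambda_* .
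\end{equation}
Appendix III bounds the errors in these steps and shows that
\begin{equation}\label{Mb}
\M[b(-s)]=\tfrac14\ln\pi+\tfrac16\ln2-3\zeta'(-1).
\end{equation}
Substituting Eqs.~(\ref{MD})--(\ref{Mb}) into Eq.~(\ref{main}) gives Eq.~(\ref{window}).

\subsection{Two adjacent intervals}

The negativity of touching intervals is ultraviolet divergent. We regulate it by a short separation $\delta$, taking $A_1=[-l_1,-\delta/2]$ and $A_2=[\delta/2,l_2]$ with $t<\min(l_1,l_2)$. The uniformity in Result 2 allows $\delta$ to vanish like any positive power of $\epsilon$, and in particular $\delta\sim\epsilon$.

By Eq.~(\ref{xs}), $x_2$ and $x_3$ both tend to $x=2t/(l_1+t)$. In this limit Euler's transformation gives
\begin{equation}\label{H}
F(s)=(1-x)^{-\frac12-is}H(s),\qquad H(s)={}_2F_1\big(\tfrac12+is,-2is;1;x\big),
\end{equation}
so that $\Phi(x,x)=\M[H]$. The function $\Phi$ is continuous (Appendix III), and we obtain
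\begin{equation}\label{adj}
\E=\frac14\ln\frac{2t^2}{\epsilon\delta}-\frac12\ln\Big(2\ln\frac{2t^2}{\epsilon\delta}\Big)+C_0+\Psi\Big(\frac t{l_1}\Big)+\Psi\Big(\frac t{l_2}\Big)+o(1).
\end{equation}
All dependence on the lengths is carried by the cutoff-independent function
\begin{equation}\label{Psi}
\Psi(\tau)=\frac18\ln\frac{1-\tau}{1+\tau}+\int_{-\infty}^\infty\frac{dy}{\cosh2\pi y}\,\ln\Big|{}_2F_1\Big(\frac14+iy,\frac12-2iy;1;\frac{2\tau}{1+\tau}\Big)\Big| .
\end{equation}
The first term of $\Psi$ is the result of WCR, and the integral is new. Appendix IV shows that
\begin{align}
\Psi(\tau)&=-\frac3{32}\tau^2+\frac1{16}\tau^3+O(\tau^4), &&\tau\to0,\label{small}\\
\Psi(\tau)&=\frac18\ln\frac{1-\tau}2+\frac16\ln2-\frac14\ln\pi-3\zeta'(-1)+o(1), &&\tau\to1.\label{large}
\end{align}
At early times the integral cancels the linear term $-\tau/4$ exactly. As the front approaches the outer endpoint, the logarithmic drop found by WCR is correct, and the integral tends to a constant close to $0.326$.

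\subsection{Two disjoint intervals}

Equation~(\ref{window}) covers both symmetric and asymmetric intervals. To discuss the long-range entanglement, take $A_1=[-d-l,-d]$ and $A_2=[d,d+l]$, with $t=d+a$ and $0<a<l$. Then $\tilde x_k=x_k$, and
\[
1-x_2=\frac{l(l-a)}{(2d+l)(2d+l+a)},\qquad 1-x_3=\frac{(2d+l)(l-a)}{l(2d+l+a)} .
\]
For $\epsilon\to0$ we find
\begin{equation}
\E=\frac14\ln\frac{(2d+l)(d+l-t)(t^2-d^2)}{\epsilon\,d\,l\,(d+l+t)}-\frac12\ln\Lambda_*+C_0+2\Phi(x_2,x_3)+o(1).
\end{equation}
The first term is the WCR result. The difference from it does not remain bounded as $\epsilon\to0$, even when $d\gg l$.

If we now let $d/l\to\infty$, then $x_2\to1$. Appendix IV shows that $\Phi\to0$ and $\Lambda_*-8\E_0\to\ln16$. In this order of limits,
\begin{equation}\label{far}
\E=\frac14\ln X-\frac12\ln\big(2\ln4X\big)+C_0+o(1),\qquad X=\frac{2a(l-a)}{\epsilon\,l}.
\end{equation}
The distance has dropped out, which confirms the long-range entanglement predicted by WCR. The peak at $a=l/2$, where $X=l/2\epsilon$, is however lowered by the double logarithm.

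\section{Comparison with the harmonic chain and the replica approach}

The comparisons in this section are checks. They are not used in the derivation of our results.

\subsection{Published results for the harmonic chain}

Take $l_1=l_2=l$ and $\tau=t/l<1$. We make the usual assumption that the lattice affects only the $l$-independent terms of Eq.~(\ref{adj}). The remaining part of $\E$ is then
\begin{align*}
\text{WCR \cite{WCR}:}&\quad \tfrac14\ln\frac{1-\tau}{1+\tau}=-0.5\,\tau+O(\tau^3),\\
\text{Eq.~(\ref{Psi}):}&\quad 2\Psi(\tau)=-0.1875\,\tau^2+O(\tau^3),\\
\text{lattice fit \cite{EZ}:}&\quad 0.15\ln(1-\tau)+0.13\ln(1+\tau)=-0.02\,\tau-0.14\,\tau^2+O(\tau^3).
\end{align*}
The fit is not a Taylor expansion, so its coefficients are only indicative. Still, the exact solution accounts for its main feature: the two fitted exponents are nearly equal because there is no linear term. They are effective exponents, since by Eq.~(\ref{large}) the true coefficient of $\ln(1-\tau)$ at the drop is $1/4$.

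For disjoint intervals, WCR found lattice values far below Eq.~(\ref{E0}) and ascribed this to slow quasiparticles. Our result suggests that a large reduction occurs even with linear dispersion. At the peak, and for their ratio $l/\epsilon=10$, the first term of Eq.~(\ref{far}) is $0.40$, while the three terms add up to $0.06$. This only evaluates an asymptotic formula, and dispersion also matters in their chain.

\subsection{Replica check of the early-time coefficient}

The coefficient in Eq.~(\ref{small}) can be checked by a formal replica calculation, using the short-distance expansion of twist fields \cite{CCT2}. For small $x$, we expand the twist field at $-l_1$ and its image in boundary operators. The first terms that survive at $n=1$ are products of currents on two different sheets $j$ and $k$, with coefficient $x^2/[2n\sin(\pi(j-k)/n)]^2$.

For even $n$, the double twist field at the origin connects only sheets of equal parity. It produces two surfaces with $n'=n/2$ sheets each. The correction to $\ln\operatorname{Tr}(\rho^{T_2})^n$ is thus
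\begin{equation}
\frac n2\,x^2\sum_{r=1}^{n'-1}\frac1{[4nn'\sin^2(\pi r/n')]^2}=\frac n2\,x^2\,\frac{(n'^2-1)(n'^2+11)}{45\,(4nn')^2}.
\end{equation}
At $n=1$ this equals $-3x^2/128$. Since $x\simeq2\tau$, it agrees with Eq.~(\ref{small}).

\section{Discussions and conclusions}

We have obtained the negativity of a free boson after a joining quench exactly, for any number of intervals and for all times. While two intervals contain the fronts, the formula of WCR gives the correct leading logarithm in the regulator. The factor they omitted contributes a double logarithm and the explicit function $\Phi$. For adjacent intervals, it removes the leading finite-size term of their formula.

Our results concern the continuum noncompact boson with Dirichlet conditions. Outside the window (\ref{cond}), Eq.~(\ref{main}) remains exact, but we have not simplified its limit $\epsilon\to0$. We close with three open problems.

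$\bullet$ \emph{Convergence on the lattice.} We have not proved that the harmonic chain converges to the scaling function (\ref{Psi}). Such a proof must control the fronts and the contact point at the lattice scale.

$\bullet$ \emph{Other CFTs.} The replica check suggests a first finite-size correction of order $(t/l)^{2h}$, where $h$ is the dimension of the lightest nontrivial boundary operator. The linear term of Eq.~(\ref{E0}) would then require $h=1/2$, as for free fermions.

$\bullet$ \emph{Finite temperature.} For thermal half-lines, the function $W$ should be replaced by its analogue on a torus. This may give an exact description of the thermal quenches of Refs.~\cite{EZ,HD}.

\section{Appendix}

Below, $C$ denotes constants that may change from line to line.

\subsection{Appendix I: The spectrum and Jensen's formula}

\emph{Discreteness.} Write $f=f_1+f_2$, with $f_1'$ and $f_2'$ supported in the images of $A_1$ and $A_2$. This decomposition is bounded on $\K$, since it multiplies $f'$ by smooth cutoffs. The cross term
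\[
\mu(f_1,f_2)=-\frac1\pi\iint\overline{f_1'(z)}\,\ln|z-z'|\,f_2'(z')\,dz\,dz'
\]
has a smooth kernel and is compact. The uncertainty relation gives $|\tilde\omega(f,f)|\le\mu(f_1,f_1)+\mu(f_2,f_2)$. Hence $\mu-\nu\tilde\omega$ is Fredholm for $-1<\nu<1$.

It follows that the self-adjoint operator representing $\tilde\omega$ in the scalar product $\mu$ has discrete spectrum outside $[-1,1]$. By the min-max principle, the supremum over finite sets of modes equals the sum (\ref{sum}) over the eigenvalues on $\K$.

\emph{Multiplicities.} Suppose the order of a zero $s_0$ of $D$ exceeds the dimension of the kernel. By the local Smith form of an analytic matrix, there are polynomials $p_0\ne0$ and $p_1$ such that $S=[p_0+(s-s_0)p_1]W$ has $\Delta_k=O((s-s_0)^2)$ for $k<2m$. By Eq.~(\ref{rel}), this also holds for $k=2m$.

Let $f(s)$ be the corresponding function. Both $f_0=f(s_0)$ and $\dot f=\partial_sf(s_0)$ lie in $\K$. For smooth $g\in\K$, Eq.~(\ref{eig}) holds up to $O((s-s_0)^2)$. Differentiating it, and extending to all $g\in\K$ by density, gives
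\[
\mu(g,\dot f)-\nu(s_0)\,\tilde\omega(g,\dot f)=\nu'(s_0)\,\tilde\omega(g,f_0).
\]
For $g=f_0$ the left side vanishes by Hermiticity. The right side is $\nu'(s_0)\mu(f_0,f_0)/\nu(s_0)\neq0$, which is a contradiction.

\emph{Growth.} Near an endpoint with exponent $\gamma$, an integral in Eq.~(\ref{D}) equals a loop integral divided by $e^{2\pi i\gamma}-1=-2e^{\mp\pi s}\cosh\pi s$. So $\cosh^{2m-1}(\pi s)D(s)$ is entire. If all $|z_i|$ and $|z_i-z_j|^{-1}$ are at most $e^K$, with $K\ge1$, the loop integrals bound this function by $e^{CK(1+|s|)}$.

Equation~(\ref{jensen}) holds for such a function of exponential type. Indeed, it holds for each factor of the Hadamard product, and the factors can be summed because the weight decays exponentially. The factor $\cosh\pi s$ contributes nothing, so Eq.~(\ref{jensen}) holds for $D$.

\emph{A bound on the tails.} Let $G$ be entire, with $|G(s)|\le|G(0)|e^{K(1+|s|)}$ for some $K\ge1$, and without zeros in $0<\Ims<\frac12$. Then
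\begin{equation}\label{tail}
\big|\ln|G(y+i/4)/G(0)|\big|\le CK(1+|y|)^{3/2}.
\end{equation}
To see this, take the disk of radius $\rho=2+2|y|$. By Jensen's inequality it contains at most $CK\rho$ zeros. Each of their Blaschke factors has modulus at least $1/(8\rho)$ at $y+i/4$. After dividing out these factors, Harnack's inequality bounds the logarithm of the modulus from below by $\ln|G(0)|-CK\rho$. The total lower bound is $-CK\rho\ln\rho$, which implies Eq.~(\ref{tail}).

\subsection{Appendix II: The transformation of $P_2$}

Write $(v,u,p,q)=(v_1,u_1,u_2,u_3)$ and $\alpha=\frac12-is$. We take $-\frac12<\Ims<0$, and the general case follows by analytic continuation.

For $k=0,1$, let $c_1,\dots,c_5$ be the integrals of $z^k\varpi$ over $(-\infty,v)$, $(v,u)$, $(u,p)$, $(p,q)$ and $(q,\infty)$. Cauchy's theorem in the upper and lower half planes gives
\[
c_5+\xi(c_4-c_2)+\xi^2(c_3-c_1)=0,\qquad \xi=-e^{\pm i\pi\alpha}.
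\]
Eliminating $c_3-c_1$ gives $c_2=c_4-2\cos(\pi\alpha)\,c_5$. Since $P_2$ is the determinant with rows $c_2$ and $c_4$,
\[
P_2=2\cos(\pi\alpha)\int_p^qdz\int_q^\infty dz'\,(z'-z)\,\varpi(z)\varpi(z').
\]

The variables $y_1=(z-p)(z'-p)/(q-p)$ and $y_2=(q-z)(z'-q)/(q-p)$ range over the positive quadrant, with Jacobian $(z'-z)/(q-p)$. For $r=u,v$ one has $(z-r)(z'-r)=Q_r\ell_r$, where
\[
Q_r=(p-r)(q-r),\qquad \ell_r=1+\frac{y_1}{p-r}+\frac{y_2}{q-r}.
\]
The double integral becomes
\[
(q-p)^{2\alpha-1}Q_v^{\alpha-1}Q_u^{-\alpha}\iint(y_1y_2)^{\alpha-1}\ell_v^{\alpha-1}\ell_u^{-\alpha}\,dy_1dy_2 .
\]
We combine the last two factors with a Feynman parameter,
\[
\ell_v^{\alpha-1}\ell_u^{-\alpha}=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^1\frac{\theta^{-\alpha}(1-\theta)^{\alpha-1}\,d\theta}{\theta\ell_v+(1-\theta)\ell_u}.
\]
With $Y=v+\theta(u-v)$, the integral over $y_1$ and $y_2$ is a Dirichlet integral, equal to
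\[
\Gamma(\alpha)^2\,\Gamma(1-2\alpha)\,(Q_uQ_v)^\alpha\,[(p-Y)(q-Y)]^{-\alpha}.
\]
The remaining integral over $\theta$ is $P_1(-s)$. Finally, $2\cos(\pi\alpha)\Gamma(\alpha)\Gamma(1-2\alpha)/\Gamma(1-\alpha)=b(s)$. This proves Eq.~(\ref{P}).

\subsection{Appendix III: Error estimates and the constant}

Set $t=1$. The hypotheses of Result 2 give $2L-C\le\Lambda\le CL$, and they keep $x_k$ and $\tilde x_k$ in a compact subset of $(0,1)$.

All bases of the powers in $J_\pm$ are positive. The modulus of each integrand at $s$ is therefore its value at $i\Ims$. The error in Eq.~(\ref{fact}) is thus at most $C\epsilon^2(1+|s|)$ times the main term evaluated at $i\Ims$. Using Eq.~(\ref{P}), we get
\begin{equation}\label{err}
\sinh(\pi s)\,\hat D(s)=Z(s)-Z(-s)+O\big(\epsilon^2e^{7|s|+\Lambda|\Ims|}\big)
\end{equation}
for $|s|\le1/\epsilon$ in any closed substrip of $|\Ims|<\frac12$. Cauchy's estimate on the disk $|s|\le1/\Lambda$ then gives Eq.~(\ref{D0}), with relative error $O(\epsilon^2)$.

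Next we show that Eq.~(\ref{tail}) applies to $F$. Separate the two clusters while keeping their shapes fixed. By Eq.~(\ref{err}), $e^{is\Lambda}\sinh(\pi s)\hat D$ converges to $b(-s)F\tilde F$ in $0<\Ims<\frac12$. Since $\hat D$ has no zeros there, Hurwitz's theorem shows that $F$ has none. A second application extends this to $x_2=x_3$.

Moreover, $F(0)\ge1$, and Eq.~(\ref{F}) can be written as a loop integral around $[0,1]$. So $F$ is entire and obeys Eq.~(\ref{tail}) with $K=C(1+|\ln(1-x_2)|)$. Dominated convergence now shows that $\Phi$ is continuous.

On the line $s=y+i/4$, Eq.~(\ref{err}) gives
\[
e^{is\Lambda}\sinh(\pi s)\,\hat D=b(-s)F\tilde F+O(\epsilon\,e^{7|y|}).
\]
By Eq.~(\ref{tail}) and Stirling's formula, the main term has modulus at least $e^{-C(1+|y|)^{3/2}}$. For $|y|\le\sqrt L$ the relative error is therefore $O(\epsilon^{1/2})$.

For $|y|>\sqrt L$ we apply Eq.~(\ref{tail}) to the entire function $\cosh(\pi s)\hat D$. Appendix I and Eq.~(\ref{D0}) allow us to take $K=CL$. This region contributes $O(L^{7/4}e^{-2\pi\sqrt L})$ to both sides of Eq.~(\ref{MD}). The line $s=y-i/4$ is treated in the same way, and the error in Eq.~(\ref{window}) follows.

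To compute the constant, the duplication formula gives
\[
|b(-s)|=\sqrt{2\pi}\,\big|\Gamma(\tfrac14+iy)/\Gamma(\tfrac34+iy)\big|\qquad\text{at }s=y+i/4 .
\]
The logarithm of the ratio of Gamma functions is the $r$ derivative at $r=0$ of
\[
\zeta(r,\tfrac14+iy)-\zeta(r,\tfrac34+iy)=\frac1{\Gamma(r)}\int_0^\infty\frac{k^{r-1}e^{-iky}}{2\cosh(k/4)}\,dk .
\]
We average this over $y$ using
\begin{equation}\label{FT}
\int_{-\infty}^\infty\frac{e^{-iky}}{\cosh2\pi y}\,dy=\frac1{2\cosh(k/4)} .
\end{equation}
The average is $(2^r-4)\zeta(r-1)$, whose derivative at $r=0$ is $-\frac1{12}\ln2-3\zeta'(-1)$. Adding $\frac14\ln2\pi$ gives Eq.~(\ref{Mb}).

\subsection{Appendix IV: Limits of $\Phi$}

\emph{Early times.} With $\lambda=-2is$, the hypergeometric series gives
\[
\ln H=\frac{\lambda(1-\lambda)}2\Big[x+\frac{3+\lambda^2}8x^2+\frac{15+\lambda+7\lambda^2-\lambda^3+2\lambda^4}{72}x^3\Big]+O\big(x^4(1+|y|)^8\big)
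\]
for $|y|\le x^{-1/4}$. By Eq.~(\ref{tail}), larger $|y|$ contribute less than any power of $x$.

By Eq.~(\ref{FT}), the integrals of $\lambda$, $\lambda^3$ and $\lambda^5$ against $1/\cosh2\pi y$ are $\frac14$, $-\frac18$ and $\frac14$. Those of $\lambda^2$, $\lambda^4$ and $\lambda^6$ vanish. Hence
\[
\Phi(x,x)=\frac x8+\frac{5x^2}{128}+\frac{5x^3}{192}+O(x^4).
\]
Adding $\frac18\ln(1-x)$ and setting $x=2\tau/(1+\tau)$ gives Eq.~(\ref{small}).

\emph{The front reaches the outer endpoint.} On the line $s=y+i/4$, Euler's integral gives
\[
\frac{\pi H(s)}{\cosh\pi s}=\int_0^1\theta^{-\frac12+is}(1-\theta)^{-\frac12-is}(1-x\theta)^{2is}d\theta=b(-s)+O\big((1+|y|)(1-x)^{1/4}\big),
\]
as one sees by splitting the integral at $\theta=x$. We use this for $|y|\le|\ln(1-x)|^{1/2}$, and Eq.~(\ref{tail}) for larger $|y|$. Then $\Phi(x,x)\to\M[b(-s)]-\frac12\ln\pi$, which gives Eq.~(\ref{large}).

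\emph{Distant intervals.} Let $K=|\ln(1-x_2)|\to\infty$, with $x_3$ in a compact subset of $(0,1)$. Split the integral (\ref{F}) at $\theta=\frac12$ and $\theta=x_2$. The outer parts are $O(1)$. In the middle part the integrand is
\[
\frac{(1-x_3)^{-\frac12-is}}{1-\theta}\Big[1+O\Big((1+|s|)\Big(1-\theta+\frac{1-x_2}{1-\theta}\Big)\Big)\Big].
\]
Therefore, for $|\Ims|\le\frac14$,
\[
F(s)=\frac{\cosh\pi s}\pi\,(1-x_3)^{-\frac12-is}\big[K+O(1+|s|)\big].
\]
We use this for $|y|\le\sqrt K$, and Eq.~(\ref{tail}) for larger $|y|$. This gives
\[
\M[F]=\tfrac12\ln(K/\pi)-\tfrac18\ln(1-x_3)+o(1),\qquad
\ln F(0)=\ln(K/\pi)-\tfrac12\ln(1-x_3)+o(1),
\]
so $\Phi\to0$. Cauchy's estimate gives $iF'(0)/F(0)=\ln(1-x_3)+o(1)$. With Eq.~(\ref{E0b}), this yields $\Lambda_*=8\E_0+\ln16+o(1)$, and Eq.~(\ref{far}) follows.

\end{document}
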